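\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\lag}{\mathrm{lag}}

\begin{document}
\mainmatter

\title{On the Number of Cancellation Conditions for Additive Orders on a Product of Two Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Number of Cancellation Conditions}
\institute{}
\maketitle

\begin{abstract}
Scott \cite{Sc} showed that a weak order on a finite product $X\times Y$ has an additive utility if and only if it satisfies a sequence of cancellation conditions. Fishburn \cite{F97b,F01} asked for the number $f(m,n)$ of distinct comparisons that these conditions must be allowed to involve when $|X|=m$ and $|Y|=n$. He proved that $f(m,n)\le m+n-1$, and that $f(m,n)\ge m+n-10$ for odd $m,n\ge 11$. We determine $f(m,n)$ for all but finitely many pairs. It equals $m+n-1$ whenever $m\ge 4$ and $n\ge 179$. The proof flips comparisons of utility difference one, like those studied by Chevyrev, Searles and Slinko. For $m=3$ we improve Fishburn's upper bound, and show that $f(3,n)=n$ except that $f(3,5)=4$ and $f(3,7)=6$.
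\end{abstract}

\section{Introduction}

Studying additive conjoint measurement on finite sets, Scott \cite{Sc} found the only obstacle to an additive utility for a weak order on $X\times Y$. It is a list of comparisons, one of them strict, whose two sides contain the same elements of $X$ and $Y$ equally often. The cancellation conditions forbid such lists. No bound on the size of the lists works for all $X$ and $Y$, so it is natural to ask which bound works for given $m=|X|$ and $n=|Y|$.

The first cases appear in Krantz et al.\ \cite[pp.~427--428]{KLST}. Fishburn \cite{F97a,F97b,F99,F01} introduced the optimal bound $f(m,n)$ and posed the problem of finding it. His estimates show that it is close to $m+n$, but they leave a gap for every infinite family of sizes other than $2\times n$. In this paper we prove that
\[
f(m,n)=
\begin{cases}
n & \text{if $m=3$ and $n\ne 5,7$},\\
n-1 & \text{if $m=3$ and $n=5,7$},\\
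m+n-1 & \text{if $m\ge 4$ and $n\ge 179$}.
\end{cases}
\]
Since $f$ is symmetric, only the finitely many sizes with $4\le m,n\le 178$ are not covered.

The lower bound has a parallel in the work of Chevyrev, Searles and Slinko \cite{CSS} on comparative probability orders. They observed that, for integer utilities, a comparison with utility difference one can always be flipped. They built their utilities from two interlaced progressions, so that all such comparisons could be listed and shown to give facets of a polytope. Their aim was a polytope with many facets. We also interlace two chains, but we aim for a simplex, and then we flip all of its facets at once. For $m=3$ this is impossible, and the reason lies in the topology of the plane.

In Section 2 we state Fishburn's problem and prove a criterion for his bound to be attained. Section 3 gives the construction for $m\ge 4$, and Section 4 settles the case $m=3$. Some remaining questions are collected in Section 5.

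\section{Preliminaries}

{\bf 2.1. Additive Orders and Cancellation.}
Let $X$ and $Y$ be disjoint finite sets with $|X|=m\ge 2$ and $|Y|=n\ge 2$. Their elements are called {\em levels}, and the elements of $X\times Y$ are called {\em alternatives}. A {\em utility} is a function $u\colon X\cup Y\to\R$, extended to alternatives by $u(x,y)=u(x)+u(y)$. A weak order $\preceq$ on $X\times Y$ is {\em representable} if there is a utility for which $s\preceq t\Longleftrightarrow u(s)\le u(t)$.

\begin{definition}
A {\em violation} of {\em length} $\ell$ is a sequence of comparisons $s_k\preceq t_k$, $k=1,\ldots,\ell$, at least one of them strict, such that every level occurs as often in $s_1,\ldots,s_\ell$ as in $t_1,\ldots,t_\ell$. Its {\em size} is the number of distinct pairs $(s_k,t_k)$.
\end{definition}

\begin{theorem}[\cite{Sc}]
\label{scott}
A weak order on $X\times Y$ is representable if and only if it has no violation.
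\end{theorem}

The cancellation condition $C(K)$ says that there is no violation of size $K$. An order satisfying $C(2)$ is {\em independent}: the comparison of $(x,y)$ with $(x',y)$ does not depend on $y$, and likewise with the factors exchanged. It then induces weak orders on $X$ and on $Y$.
\par\medskip

{\bf 2.2. Fishburn's Problem.}
Let $f(m,n)$ be the least $K$ such that every nonrepresentable weak order on $X\times Y$ has a violation of size at most $K$.

\begin{problem}[Fishburn \cite{F97b,F01}]
Determine $f(m,n)$.
\end{problem}

The best general results known to us are the following.

\begin{theorem}[\cite{KLST,F97a,F97b,F01}]
\label{known}
\begin{enumerate}
\item[\rm (a)] $f(2,n)=2$ and $f(3,3)\ge 3$.
\item[\rm (b)] $f(m,n)\le m+n-1$.
\item[\rm (c)] $f(3,n)\ge n$ for even $n\ge 4$.
\item[\rm (d)] $f(5,n)\ge n+1$ for odd $n\ge 5$, and $f(m,n)\ge m+n-10$ for odd $m,n\ge 11$.
\end{enumerate}
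\end{theorem}

We will use (a), (b) and the case $n=4$ of (c). Small sizes were studied further by Ng \cite{Ng}, and we claim no priority for individual small values.
\par\medskip

{\bf 2.3. Geometric Representation and Flips.}
Up to an additive constant on each factor, utilities form a vector space $V$ of dimension $N=m+n-2$. The {\em form} of an ordered pair $(s,t)$ of distinct alternatives is the nonzero linear function $u\mapsto u(t)-u(s)$ on $V$. We call these functions {\em comparison forms}. The forms of the comparisons in a violation add up to zero.

The kernels of the comparison forms divide $V$ into regions, which correspond to the representable linear orders. As in Maclagan \cite{DM}, to {\em flip} a form $e$ is to reverse every comparison whose form is $\pm e$. Our main tool is the next proposition. The operation in it resembles a mutation of an oriented matroid \cite{RS}.

\begin{proposition}
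\label{tool}
Let $m,n\ge 3$, let $e_1,\ldots,e_N$ be linearly independent comparison forms, and let $\KK=\{u\in V\mid e_i(u)\ge 0\text{ for all }i\}$. Suppose that no comparison form other than $\pm e_1,\ldots,\pm e_N$ vanishes at a nonzero point of $\KK$. Then there is a nonrepresentable linear order on $X\times Y$ all of whose violations have size at least $N+1$.
\end{proposition}

\begin{proof}
Let $u_1,\ldots,u_N$ be the dual basis, which generates $\KK$. Every comparison form other than the $\pm e_i$ has a constant nonzero sign on $\KK\setminus\{0\}$. Such forms exist, because $\binom m2+\binom n2>N$. Take the linear order represented by $u_1+\ldots+u_N$, flip all of $e_1,\ldots,e_N$, and call the resulting tournament $\prec$.

For small $\delta>0$ the utility $u_i-\delta\sum_{j\ne i}u_j$ agrees with every comparison of $\prec$ except those with form $-e_i$. Hence a violation of $\prec$ contains a comparison with form $-e_i$ for each $i$. These $N$ forms are independent, so it contains at least one further comparison. In particular $\prec$ has no cycle of length three, and so it is a linear order.

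A utility representing $\prec$ would have $e_i<0$ for all $i$, and would lie in $-\KK$. It would then give the wrong sign to every other comparison form. \qed
\end{proof}

If the $u_i$ are integral, as they will be below, then $e_1,\ldots,e_N$ are exactly the comparison forms with value one at $u_1+\ldots+u_N$. So we are flipping the same kind of comparisons as in \cite{CSS}.

\section{The Lower Bound}

The usual way to produce a nonrepresentable order, going back to Kraft et al.\ \cite{KPS}, is to break the ties of a nonconstant utility. The tied forms span a space of dimension less than $N$, so this method cannot give a lower bound above $N$. Proposition~\ref{tool} takes us one step further.

\begin{theorem}
\label{lower}
If $m\ge 4$ and $n\ge 179$, then $f(m,n)=m+n-1$, and this value is attained by a linear order.
\end{theorem}

We first describe the levels and $N$ {\em marked} forms, and then check the hypotheses of Proposition~\ref{tool} in three lemmas. A level and its utility will be denoted by the same symbol.

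Let $r=\lfloor m/2\rfloor-2$. The set $X$ is divided into {\em groups} $X_0,\ldots,X_r$. The group $X_0$ consists of $x_1,x_2,x_3,x_4$ and, if $m$ is odd, $x_5$. For $1\le t\le r$ we have $X_t=\{p_t,q_t\}$. We put $p_0=x_4$ and $q_0=x_3$, normalise $x_1=0$, and define $\alpha,\beta,D$ by
\[
x_2=\alpha,\qquad x_3=D-\beta,\qquad x_4=D.
\]
Seven differences of levels of $X$ will serve as {\em letters}. Each is assigned a {\em lag}:
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccc|cc}
\text{letter}&\mathsf d&\mathsf a&\mathsf b&\mathsf c&\mathsf h&\mathsf s&\mathsf g\\ \hline
\text{value}&x_4-x_1&x_4-x_2&x_3-x_1&x_3-x_2&x_3-x_5&x_2-x_1&p_r-q_r\\
\text{lag}&0&\alpha&\beta&\alpha+\beta&2\beta-\alpha&-\alpha&\alpha-2\beta
\end{array}
\]
The letter $\mathsf h$ is used only for odd $m$, and $\mathsf g$ only for $r\ge 1$. The first five letters are {\em long} and have {\em nominal value} $D-\lag$. The last two are {\em short} and have nominal value $-\lag$. Except for $\mathsf h$ and $\mathsf g$, the nominal value is the true one. The lag of a word is the sum of the lags of its letters.

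Consider the words
\[
W_1=\mathsf c\,\mathsf b^{20}\,\mathsf c,\qquad
W_2=\mathsf c\,\mathsf a^{16}\,S_1S_2S_3\,\mathsf d^{k}\,\mathsf b^{6}\,\mathsf c,\qquad
W_3=\mathsf c\,\mathsf a^{31}\,\mathsf c,
\]
where $k\ge 0$, the word $S_3$ is either empty or $\mathsf{adsd}$, and
\[
S_1=\begin{cases}\mathsf{bbb}&\text{if $m$ is even},\\ \mathsf{aadsbh}&\text{if $m$ is odd},\end{cases}
\qquad
S_2=\begin{cases}\mathsf a&\text{if $r=0$},\\ \mathsf{bbdgd}&\text{if $r\ge 1$}.\end{cases}
\]
In all cases $S_1,S_2,S_3$ have lags $3\beta,\alpha,0$, respectively. Therefore
\begin{equation}
\label{lags}
\lag(W_1)=2\alpha+22\beta,\quad \lag(W_2)=19\alpha+11\beta,\quad \lag(W_3)=33\alpha+2\beta.
\end{equation}

The set $Y$ is the vertex set of a directed graph made of three blocks in series. The $i$th block consists of two internally disjoint paths from a vertex $y_{i-1}$ to a vertex $y_i$. The arcs of the {\em upper} path are labelled by the letters of $W_i$. The {\em lower} path has $\ell_i-1$ arcs, all labelled $\mathsf d$, where $\ell_i$ is the number of long letters in $W_i$.

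For $m=4$, $k=0$ and empty $S_3$ the graph has $43+55+65-2=161$ vertices. The longer versions of $S_1$, $S_2$ and $S_3$ add $5$, $7$ and $7$ vertices, respectively, and $\mathsf d^k$ adds $2k$. So for every $m\ge 4$ and $n\ge 179$ we can choose $S_3$ and $k$ to make $|Y|=n$. The graph then has $n+2$ arcs.

Let $v$ be the vertex reached from $y_0$ along $\mathsf{cb}$, and let $w$ be the vertex from which $\mathsf{ac}$ leads to $y_3$. Put
\[
E=y_3-y_0,\qquad P=y_3-v,\qquad Q=w-y_0.
\]
We mark the following comparison forms:
\begin{enumerate}
\item[\rm M1.] $(y'-y)-\mathsf z$, for every arc $y\to y'$, where $\mathsf z$ is its label;
\item[\rm M2.] if $m$ is odd, $(y''-y)-(x_4-x_5)$, where $y\to y'\to y''$ is the path $\mathsf{sb}$ in $S_1$;
\item[\rm M3.] $E-(p_t-p_{t-1})$ and $E-(q_t-q_{t-1})$ for $1\le t<r$, and, if $r\ge 1$, also $P-(p_r-p_{r-1})$ and $Q-(q_r-q_{r-1})$.
\end{enumerate}
There are $(n+2)+(m-4)=N$ of them. Their values at a utility will be called its {\em errors}, and $\varepsilon$ will denote the sum of the absolute values of all errors.

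Let $\pi_t$ and $\chi_t$ be the sums of the first $t$ errors in M3 for the $p$'s and for the $q$'s, respectively. Let $\eta_v$ and $\eta_w$ be the sums of the errors on the two arcs from $y_0$ to $v$ and on the two arcs from $w$ to $y_3$. Let $\theta$ be the sum of the errors on the two arcs in M2, minus the error of M2 itself. Directly from the definitions, whenever the levels in question exist,
\begin{equation}
\label{pos}
\begin{aligned}
x_5&=\beta-\alpha-\theta,\\
p_t&=tE+D-\pi_t,\qquad q_t=tE+D-\beta-\chi_t\qquad (0\le t<r),\\
p_r&=rE-D+\alpha+2\beta-\pi_r-\eta_v\qquad (r\ge 1),\\
q_r&=rE-D+2\alpha-\chi_r-\eta_w\qquad (r\ge 1).
\end{aligned}
\end{equation}
In particular,
\begin{equation}
\label{hg}
\mathsf h=D-(2\beta-\alpha)+\theta,\qquad
\mathsf g=2\beta-\alpha-\pi_r+\chi_r-\eta_v+\eta_w.
\end{equation}
The quantities $\theta,\pi_r,\chi_r,\eta_v,\eta_w$ involve disjoint sets of errors, and each of $\mathsf h,\mathsf g$ labels at most one arc. This gives the following estimates.

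\begin{proposition}
\label{err}
A difference of two levels of $X$ is within $\varepsilon$ of its nominal value, obtained by omitting the errors in (\ref{pos}). The difference between the ends of a simple path in $Y$, directed or not, is within $2\varepsilon$ of the signed sum of the nominal values of its labels.
\end{proposition}

The exponents in $W_1,W_2,W_3$ were chosen for the next lemma, which rests on the identity $11\cdot 14-9\cdot 17=1$.

\begin{lemma}
\label{basis}
The marked forms are linearly independent. Their signs can be chosen so that, on the cone $\KK$ where all of them are nonnegative,
\begin{equation}
\label{ineq}
\beta-\alpha\ge 5\varepsilon,\qquad 2\alpha-\beta\ge 4\varepsilon,\qquad D\ge 22\beta.
\end{equation}
\end{lemma}

\begin{proof}
Computing $y_i-y_{i-1}$ along both paths of the $i$th block gives
\[
\lag(W_i)=D+\tau_i.
\]
Here $\tau_i$ is the sum of the errors on the upper path minus the sum on the lower path, and for $i=2$ it also includes the error terms of (\ref{hg}) for those of $\mathsf h,\mathsf g$ that occur. By (\ref{lags}) we have $11\beta-17\alpha=\tau_1-\tau_2$ and $14\alpha-9\beta=\tau_3-\tau_2$. Hence
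\begin{equation}
\label{solve}
(\alpha,\beta)=(\tau_1-\tau_2)\,(9,14)+(\tau_3-\tau_2)\,(11,17).
\end{equation}
If all errors vanish, then $\alpha=\beta=D=0$. All letters vanish by (\ref{hg}), so the utility is constant on $Y$, and by (\ref{pos}) it is constant on $X$. This proves independence. The same equations show that integer errors give an integral utility.

Now let one error be $1$ and all the others $0$. By (\ref{hg}), the vector $(\tau_1,\tau_2,\tau_3)$ is plus or minus a standard basis vector, with the following exceptions. It is $(0,2,0)$ for the two arcs in M2. If $r\ge 1$, it is $(1,-1,0)$ for the two arcs from $y_0$ to $v$, and $(0,1,1)$ for the two arcs from $w$ to $y_3$. In every case $(\tau_1-\tau_2,\tau_3-\tau_2)=\pm(A,B)$ with nonnegative integers $A,B$, not both zero.

Change the sign of the marked form when the minus sign occurs. By (\ref{solve}), each vector of the dual basis then has $\varepsilon=1$ and
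\[
\beta-\alpha=5A+6B\ge 5,\qquad 2\alpha-\beta=4A+5B\ge 4.
\]
As $\varepsilon$ is linear on $\KK$, the first two inequalities follow. They give $\alpha\ge 9\varepsilon$, and so $D=2\alpha+22\beta-\tau_1\ge 22\beta$. \qed
\end{proof}

From now on we fix a nonzero utility in $\KK$, so that $\varepsilon>0$. By (\ref{ineq}), consecutive terms of the chain
\begin{equation}
\label{chain}
0<\beta-\alpha<\alpha<\beta<2\beta-\alpha<\alpha+\beta<2\alpha+\beta
\end{equation}
differ by at least $4\varepsilon$. The utility increases along every arc, and by more than $D/2$ along an arc with a long label. So all levels of $Y$ lie in $[y_0,y_3]$, and $E>10D$.

\begin{lemma}
\label{near}
The levels of $Y$ have distinct utilities, and so do the levels of each group $X_t$. A positive difference within a group can equal a difference of two levels of $Y$ only if the corresponding comparison form is marked.
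\end{lemma}

\begin{proof}
The differences within groups are of two kinds. The small ones are
\[
x_5-x_1,\qquad x_2-x_5,\qquad \mathsf s,\qquad p_t-q_t\ \ (t=0\text{ or }t<r),\qquad \mathsf g,
\]
with nominal values $\beta-\alpha$, $2\alpha-\beta$, $\alpha$, $\beta$, $2\beta-\alpha$. The large ones are
\[
\mathsf d,\qquad x_4-x_5,\qquad \mathsf a,\qquad \mathsf b,\qquad \mathsf h,\qquad \mathsf c,
\]
and their nominal values are $D$ minus the first six terms of (\ref{chain}). By Proposition~\ref{err} all these differences lie in $(0,D]$. Moreover, each letter, and also $x_4-x_5$, is at distance at least $2\varepsilon$ from every other difference in the two lists.

Take two distinct vertices of $Y$, and suppose first that a directed path joins them. If the path is a single arc or the path $\mathsf{sb}$, then their difference is within $\varepsilon$ of its partner in M1 or M2, so it equals no other difference in the lists. Any other directed path contains two long letters or is one of $\mathsf{ds},\mathsf{sd},\mathsf{dg},\mathsf{gd}$. Its ends then differ by more than $D$.

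Otherwise the two vertices are an inner vertex $y$ of the upper path and an inner vertex $y'$ of the lower path of the same block. Let $y$ cut $W_i$ into $UU'$. Let $y'$ come after $j$ arcs, where $0<j<\ell_i-1$, and let $\kappa$ be $j$ minus the number of long letters in $U$. Passing through the two ends of the block, we obtain
\begin{equation}
\label{two}
y'-y=\kappa D+\lag(U)+\delta=(\kappa+1)D-\lag(U')+\delta',\qquad |\delta|,|\delta'|\le 2\varepsilon.
\end{equation}

Each of $U,U'$ either equals $\mathsf c$, with lag $\alpha+\beta$, or has lag at least $2\alpha+\beta$. Indeed, the letters next to a $\mathsf c$ are $\mathsf a$ or $\mathsf b$. The short letters together lower the lag by at most $\alpha+2\beta$, and a prefix or suffix that contains one of them also contains $\mathsf a^{16}$ or $\mathsf b^6$.

By (\ref{two}), $y'-y$ lies between $\kappa D$ and $(\kappa+1)D$, at distance at least $\alpha+\beta-2\varepsilon$ from both. In particular it is nonzero. Every difference in our lists other than $\mathsf c$ is within $2\beta-\alpha+\varepsilon$ of a multiple of $D$, and this is less than $\alpha+\beta-2\varepsilon$. Finally, $y'-y=\mathsf c$ would force $\kappa=0$ and $U'=\mathsf c$, whence $j=\ell_i-1$. Similarly $y'-y=-\mathsf c$ would force $\kappa=-1$ and $U=\mathsf c$, whence $j=0$. Both values of $j$ are excluded. \qed
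\end{proof}

\begin{lemma}
\label{far}
Levels in different groups have distinct utilities. Their positive difference can equal a difference of two levels of $Y$ only if the corresponding comparison form is marked.
\end{lemma}

\begin{proof}
By (\ref{pos}), levels in nonconsecutive groups differ by more than $E$, which is the largest difference in $Y$. If $r\ge 2$, the same holds for a level of $X_1$ and one of $x_1,x_2,x_5$. The remaining differences between $X_t$ and $X_{t-1}$ have the following nominal values.
\begin{enumerate}
\item[\rm (i)] For $t<r$: the value $E$ for the two differences in M3, and $E\pm\beta$ for the other two.
\item[\rm (ii)] For $t=r$, using $p_{r-1}$ and $q_{r-1}$: the value $E-2D$ plus one of $\alpha+2\beta$, $2\alpha+\beta$, $\alpha+3\beta$, $2\alpha$. The first two belong to $p_r-p_{r-1}$ and $q_r-q_{r-1}$.
\item[\rm (iii)] For $t=r=1$, using $x_1,x_2,x_5$: the value $E-D$ plus one of $\alpha+2\beta$, $2\beta$, $2\alpha+\beta$, $2\alpha$, $\alpha$, $3\alpha-\beta$.
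\end{enumerate}

All of these differences exceed $E-\frac52D$. Write a difference in $Y$ as $y'-y=E-(y-y_0)-(y_3-y')$. It exceeds $E-\frac52D$ only if the paths from $y_0$ to $y$ and from $y'$ to $y_3$ have at most two arcs in total. Up to an error of at most $\varepsilon$, it is then one of
\begin{enumerate}
\item[\rm (i$'$)] $E$, which arises only from $y_3-y_0$;
\item[\rm (ii$'$)] $E-2D$ plus one of $\alpha+2\beta$, $2\alpha+\beta$, $0$, $\alpha+\beta$, $2\alpha+2\beta$, where the first two arise only from $P$ and $Q$, respectively;
\item[\rm (iii$'$)] $E-D$ plus $0$ or $\alpha+\beta$.
\end{enumerate}
We have $D\ge 22\beta$ and $\alpha<3\alpha-\beta<2\alpha$. Also, consecutive terms of
\[
0<2\alpha<\alpha+\beta<2\alpha+\beta<\alpha+2\beta<2\alpha+2\beta<\alpha+3\beta
\]
differ by at least $\beta-\alpha$. Comparing the two lists, we see that apart from the pairs in M3 their values differ by at least $\beta-\alpha\ge 5\varepsilon$. The errors amount to at most $2\varepsilon$, so no other equality occurs. \qed
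\end{proof}

\noindent{\it Proof of Theorem~\ref{lower}.}
A comparison form is a difference in $X$, a difference in $Y$, or the sum of one of each. By Lemmas~\ref{near} and~\ref{far}, only the marked forms and their negatives can vanish at a nonzero point of $\KK$. By Lemma~\ref{basis} we may apply Proposition~\ref{tool}, which gives $f(m,n)\ge m+n-1$. The reverse inequality is Theorem~\ref{known}(b). \qed

\section{The Upper Bound}

We now show that, when one factor has three levels, Fishburn's bound $n+2$ can be lowered to $n$. This remains true if repeated comparisons are counted.

\begin{theorem}
\label{upper}
If $|X|=3$ and $|Y|=n\ge 2$, then every nonrepresentable weak order on $X\times Y$ has a violation whose length is at most $n$ and is neither $5$ nor $7$.
\end{theorem}

We will draw violations as polygons in the plane. Call the vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ {\em roots}. We measure lengths and angles in the Euclidean metric in which the roots are unit vectors, so that they form a regular hexagon. The unit segments between points of $\Z^2$ form the triangular grid, and two of them with a common interior point coincide.

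The following lemma is a lattice version of Hopf's arguments on chords and tangents of plane curves \cite{H35,H37}.

\begin{lemma}
\label{plane}
Let $c\colon\R\to\R^2$ be linear between consecutive integers, with $c(0)={\bf 0}$ and with $c(k+1)-c(k)$ a root for all $k\in\Z$. Suppose that $c(t+L)=c(t)+{\bf v}$ for all $t$, where $L\ge 2$ is an integer and ${\bf v}\ne{\bf 0}$.
\begin{enumerate}
\item[\rm (a)] Let ${\bf v}={\bf v}'+{\bf v}''$, where ${\bf v}',{\bf v}''\in\Z^2$ either are positive multiples of ${\bf v}$, or form a basis of $\Z^2$ whose open cone contains no root. Then $c(t)-c(s)={\bf v}'$ for some integers $s,t$ with $0<t-s<L$.
\item[\rm (b)] If $c(t)\ne c(s)$ for all integers with $0<t-s<L$, then the turning angles of $c$ over one period add up to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be $[0,L]$ or $[1,L]$. We first note that a lattice vector $c(t)-c(s)$ with $t-s\in I$ is also attained at two integers whose difference lies in $I$. Indeed, if $s,t$ are not both integers, then neither is, and the edges through $c(s)$ and $c(t)$ are translates of each other by this vector. Slide both points to corresponding ends of these edges. If the edges have the same direction, then $t-s$ does not change. Otherwise we can reach both $k-1$ and $k+1$, where $k$ is an integer with $|t-s-k|<1$. Since $k\in I$, one of them lies in $I$.

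(a) Suppose there are no such integers. Then the paths $\gamma_s(\tau)=c(s+\tau)-c(s)$, $0\le\tau\le L$, lead from ${\bf 0}$ to ${\bf v}$ and avoid ${\bf v}'$. By continuity, they all sweep the same angle around ${\bf v}'$.

Let $h$ be a nonzero linear function with $h({\bf v})=0$. In the second case we normalise it by $h({\bf v}')=1$, so that it is integral on $\Z^2$. Take a line through ${\bf v}'$ that separates ${\bf 0}$ from ${\bf v}$, choosing in the second case the line through ${\bf v}''$. The point ${\bf v}'$ divides it into an upper and a lower open ray, with respect to $h$.

If the integer $s$ maximises the periodic function $h(c(s))$, then $h\le 0$ on $\gamma_s$, so $\gamma_s$ misses the upper ray. If $s$ minimises it, then $h\ge 0$ on $\gamma_s$, and we claim that $\gamma_s$ misses the lower ray. In the first case this is clear. In the second, a common point would be $\lambda{\bf v}'+(1-\lambda){\bf v}''$ with $\frac12\le\lambda<1$. It has $0\le h<1$, so it lies inside an edge with an end at which $h=0$. This end is $k{\bf v}$ for an integer $k$. The edge is then parallel to $(\lambda-k){\bf v}'+(1-\lambda-k){\bf v}''$. Both coefficients have the same sign, so the open cone contains a root, contrary to assumption.

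These two paths sweep angles of opposite signs around ${\bf v}'$, a contradiction.

(b) By the first paragraph, the closed curves $s\mapsto c(s+\tau)-c(s)$, $0\le s\le L$, avoid ${\bf 0}$ for all $\tau\in[1,L]$. So they all sweep the same angle around ${\bf 0}$. For $\tau=1$ this angle is the sum of the turning angles, and for $\tau=L$ the curve is constant. \qed
\end{proof}

Let $\preceq$ be a nonrepresentable weak order with $|X|=3$. If it is not independent, it has a violation of length $2$. So we assume that it is independent, and we keep one level from each indifference class of $X$ and of $Y$. The order remains nonrepresentable, and by Theorem~\ref{known}(a) all three levels of $X$ remain. We name them $1\prec 2\prec 3$.

Put ${\bf x}_1=(0,0)$, ${\bf x}_2=(1,0)$ and ${\bf x}_3=(1,1)$. We regard a comparison $(i,y)\preceq(j,y')$ as an {\em arc} $y\to y'$ with {\em gain} ${\bf x}_i-{\bf x}_j$, which is a root or zero. The gain of a walk is the sum of the gains of its arcs, and a walk is {\em strict} if it contains a strict comparison. A family of closed walks with total gain zero, one of which is strict, is a violation.

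Fix $a=u(2)-u(1)>0$ and $b=u(3)-u(2)>0$. Each arc then gives a lower bound on $u(y')-u(y)$. By the usual criterion for difference constraints, these bounds can be met if and only if every closed walk, of gain $(v_1,v_2)$ say, satisfies
\begin{equation}
\label{cyc}
v_1a+v_2b\le 0,\quad\text{with strict inequality if the walk is strict.}
\end{equation}
Call a finite family of closed walks {\em inconsistent} if no $a,b>0$ satisfy (\ref{cyc}) for all its members. The family of all simple cycles is inconsistent. Let $\ell$ be the least total length of an inconsistent family. We call a closed walk {\em tight} if it belongs to an inconsistent family of total length $\ell$.

We will shorten walks by the following operation. Cut a closed walk at two distinct vertices $y'\prec y$. In the part that leads from $y$ to $y'$, redirect the last arc to $y$. Thus {\em one of the two parts can be turned into a strict closed walk of the same length and gain}.

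\begin{lemma}
\label{tight}
Let $W$ be a tight walk of length at least $2$.
\begin{enumerate}
\item[\rm (a)] No nonempty proper cyclic segment of $W$ has gain zero.
\item[\rm (b)] If $\ell\ge 4$, the gains of two consecutive arcs of $W$ do not add up to a root.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that there is such a segment. If its ends are distinct, cutting at them gives a shorter strict closed walk whose gain is zero or equals that of $W$. This walk is inconsistent by itself or can replace $W$. If the ends coincide, the segment is inconsistent by itself when it is strict, and can be deleted when it is not. Each case contradicts the choice of $\ell$.

(b) Let $y\to y'\to y''$ have total gain ${\bf x}_i-{\bf x}_j$. If $(i,y)\prec(j,y'')$, this strict arc can replace the two arcs. Otherwise $(j,y'')\preceq(i,y)$ completes a closed walk of length $3$ and gain zero. As $\ell\ge 4$, all three of its comparisons are indifferences. Then $(i,y)\preceq(j,y'')$ can replace the two arcs with no loss of strictness. Again both cases contradict the choice of $\ell$. \qed
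\end{proof}

\begin{lemma}
\label{shape}
There is a violation of length $\ell$ which consists either of one simple cycle, or of two simple cycles with gains $\pm(q,-p)$, where $p,q$ are coprime positive integers.
\end{lemma}

\begin{proof}
Splitting a closed walk at a repeated vertex preserves inconsistency. So there is an inconsistent family of simple cycles of total length $\ell$. Each condition (\ref{cyc}) is always true, is never true, or bounds $a/b$ from one side. By minimality, the family has one or two members.

Suppose it has one, of gain $(v_1,v_2)$. Then $v_1,v_2\ge 0$, and the cycle is strict if both are zero. Let $v_1\ge v_2$ and $v_1>0$. The function $2v_1-v_2$ is positive on the gain of some arc $(i,y)\preceq(j,y')$, and such an arc has $i=2$ or $j=1$. Lowering $i$ from $2$ to $1$, or raising $j$ from $1$ to $2$, makes the arc strict and subtracts $(1,0)$ from its gain. If $v_2>v_1$, we similarly find an arc with $i=3$ or $j=2$ and subtract $(0,1)$. Repeating this, we reach a strict cycle of gain zero on the same vertices.

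Suppose the family has two members. Their gains are $(q,-p)$ and $(-q',p')$ with positive integers $p,q,p',q'$, and they require $a/b\le p/q$ and $a/b\ge p'/q'$. So $p/q\le p'/q'$, and in the case of equality one of the cycles is strict. Neither gain is a root, so both cycles have length at least $2$. By Lemma~\ref{tight}(a) the gains of their arcs are roots, and Lemma~\ref{plane} applies to the partial sums of these gains.

If $p,q$ were not coprime, Lemma~\ref{plane}(a) would cut the first cycle into two parts whose gains are positive multiples of $(q,-p)$. Closing one of them would give a shorter inconsistent family. So $p,q$ are coprime, and likewise $p',q'$.

Assume that $p/q<p'/q'$ and that $p+q\ge p'+q'$, the other case being symmetric. Write $p/q$ as the mediant of its Farey parents $p_1/q_1<p_2/q_2$, allowing $0/1$ and $1/0$. Thus $p=p_1+p_2$, $q=q_1+q_2$ and $p_2q_1-p_1q_2=1$. A fraction strictly between $p/q$ and $p_2/q_2$ has numerator and denominator adding up to more than $p+q$. Hence $p_2/q_2\le p'/q'$.

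The open fourth quadrant contains no root. So Lemma~\ref{plane}(a) cuts the first cycle into parts with gains $(q_1,-p_1)$ and $(q_2,-p_2)$. Closing one of them gives a shorter strict closed walk, which requires $a/b<p_1/q_1$ or $a/b<p_2/q_2$. Either requirement is inconsistent with the second cycle, contradicting the choice of $\ell$. Therefore $(p,q)=(p',q')$. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{upper}.}
Take the violation of Lemma~\ref{shape}. If $\ell\le 3$, it is a single simple cycle and we are done. So let $\ell\ge 4$. Consider the polygonal line traced by the partial sums of the gains of a tight walk. By Lemma~\ref{tight}, all its turning angles are $0$ or $\pm\pi/3$. If the walk has gain zero, the line is a simple closed polygon by Lemma~\ref{tight}(a), and the angles add up to $\pm2\pi$. If the gain is nonzero, they add up to $0$ by Lemma~\ref{plane}(b).

A single simple cycle has length at most $n$. Suppose there are two cycles and that they share a vertex. Joining them there gives a tight walk of gain zero. Its turning angles are those of the two cycles, except that two angles are replaced by two others. Their sum therefore has absolute value at most $4\pi/3$, which is impossible. So the cycles are disjoint, and again $\ell\le n$.

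It remains to exclude $\ell=5$ and $\ell=7$. A single cycle needs at least six turns. If it has seven arcs, their gains are the six roots and one more root, and these do not add up to zero.

Two cycles with gains $\pm{\bf v}$ would have lengths $(2,3)$, $(2,5)$ or $(3,4)$. Let $\|{\bf v}\|$ be the least number of roots with sum ${\bf v}$. A cycle of length at most $5$ whose turning angles add up to zero is of one of two types. In the first type it uses at most two adjacent roots, and its length is $\|{\bf v}\|$. In the second it uses three consecutive roots ${\bf r}_-,{\bf r},{\bf r}_+$, the middle one at least twice. Since ${\bf r}_-+{\bf r}_+={\bf r}$, it then has either length $4$ and gain $3{\bf r}$, or length $5$ and $\|{\bf v}\|=4$. Our shorter cycle is of the first type, so $\|{\bf v}\|\le 3$, and the longer one must be of the second type. This forces ${\bf v}=\pm3{\bf r}$, contradicting Lemma~\ref{shape}. \qed
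\par\medskip

Breaking ties in the manner of \cite{KPS} shows that Theorem~\ref{upper} is sharp.

\begin{corollary}
We have $f(3,5)=4$, $f(3,7)=6$, and $f(3,n)=n$ for all other $n\ge 2$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{upper}, and the lower bounds for $n\le 4$ are in Theorem~\ref{known}.

Let $n=6$ or $n\ge 8$. In the triangular grid take an equiangular hexagon with sides $(k,1,1,k,1,1)$ if $n=2k+4$, and with sides $(k,1,2,k-1,2,1)$ if $n=2k+5$. Let $Y$ be the set of the $n$ lattice points on its boundary. Two of them are at distance one only if they are consecutive. Give the levels of $X$ the utilities $0,1,1+\sqrt2$, and give ${\bf z}\in Y$ the utility $z_1+z_2\sqrt2$.

Then $(i,{\bf z})$ and $(j,{\bf z}')$ are tied exactly when ${\bf z}'-{\bf z}={\bf x}_i-{\bf x}_j$. So the ties form $n$ disjoint pairs, one for each unit edge of the boundary. Break each tie so that its arc runs anticlockwise. These $n$ comparisons form a violation. In any violation the utility differences are nonnegative and add up to zero, so its nontrivial comparisons are all broken ties. Since every level of $Y$ is entered as often as it is left, all $n$ of them occur. Hence $f(3,n)\ge n$.

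For $n=5,7$ take an extremal order for $n-1$ and add a level $y^*$ to $Y$. Place its three alternatives above all others, in the order induced on $X$. No arc leads from $y^*$ to another level. So a violation can involve $y^*$ only in loops, and by independence these can be moved to an old level. Thus $f(3,n)\ge f(3,n-1)=n-1$. \qed
\end{proof}

\section{Further Research}

Our results do not determine $f(m,n)$ for $4\le m,n\le 178$. The constant $179$ was not optimised, and it would be interesting to know the smallest size at which $f(m,n)=m+n-1$. For products of $k$ factors of sizes $n_1,\ldots,n_k$, Fishburn's bound becomes $n_1+\ldots+n_k-k+1$. Proposition~\ref{tool} carries over to this setting, and one may ask whether, for each $k\ge 3$, the bound is attained for all but finitely many sizes. Finally, Theorem~\ref{upper} bounds the length of a violation as well as its size. We do not know how long the shortest violation can be when $m\ge 4$.

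\end{document}
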